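# Scaling laws and sharp tuning limits for the condensate environment of a Rydberg impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rydberg qubit in a Bose-Einstein condensate realises a spin-boson model. Its bath has been characterised numerically for one pair of states, with fits indicating a correlation amplitude $\propto\nu^{-6}$ and a re-organisation energy exponential in the principal quantum number $\nu$. We treat this bath analytically, and obtain closed limiting spectral densities for all states of bounded angular momentum. The $\nu^{-6}$ law holds up to a logarithm, which we determine together with its constant term. The exponential law fails, and is replaced by a crossover from $\nu^{-2}$ to $\nu^{-6}\ln\nu$. We then optimise over all qubits in a hydrogenic shell. If the healing length is at least comparable to the orbit, the largest re-organisation energy is asymptotically $\ln^2\nu/(7\pi^3\nu^2)$ in natural units. It is attained by needle-shaped orbitals with angular momenta up to $\nu^{4/7}$. We also find the exact order of the smallest total re-organisation energy.

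## I. Introduction

A Rydberg electron in a Bose-Einstein condensate (BEC) scatters from the atoms inside its orbit and excites phonons [1]. Different electronic states excite different phonons, so their superpositions decohere. The strength of this effect depends on the orbitals, which makes the condensate an adjustable environment.

Rammohan, Chauhan, Nath, Eisfeld and Wüster [2] derived the corresponding spin-boson model. For the hydrogenic pair $|\nu s\rangle,|\nu p\rangle$ they computed the couplings numerically and fitted them by damped sinusoids. They reported $C^{(zz)}(0)\propto\nu^{-6}$ for the bath correlation amplitude and $\lambda^{(z)}\propto e^{-0.06\nu}$ for the re-organisation energy. The dependence on angular momentum and on the condensate interaction was left open. These bath functions underlie a later study of non-Markovian dynamics [3]. Related work concerns absorption spectra, including a line width $\propto\sqrt\rho/\nu^3$ [4] and anisotropic states [5].

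Here we derive the scaling laws within the same model, including both open dependences. We then determine how far the bath can be tuned when any two states of the shell may be used. To our knowledge this optimisation has not been carried out before.

Section II defines the model, section III presents the results and section IV concludes. The proofs are in the appendices, where earlier methods are credited as they are used.

## II. Impurity and condensate

Lengths are in Bohr radii. We write $f\lesssim g$ for $f\le\text{const}\times g$, and $f\asymp g$ if the reverse also holds.

### A. Rydberg qubit

The shell $\nu\ge2$ is spanned by the hydrogen states $R_l(r)Y_{lm}$ with $l<\nu$. We take $u_l=rR_l$ positive at large $r$. Each normalised shell state obeys

$$(\nabla^2+W)\psi=0,\qquad W=2/r-1/\nu^2,\tag{1}$$

and has $\langle 1/r\rangle=\|\nabla\psi\|^2=\nu^{-2}$ and $\langle r\rangle\le3\nu^2/2$.

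A qubit is an orthonormal pair $\psi_\uparrow,\psi_\downarrow$ in the shell. Its coupling densities are

$$s_z=|\psi_\uparrow|^2-|\psi_\downarrow|^2,\qquad s_x+is_y=2\psi_\downarrow^*\psi_\uparrow ,$$

so that $|\mathbf s|=|\psi_\uparrow|^2+|\psi_\downarrow|^2$.

### B. Phonon bath and coupling

The homogeneous condensate has temperature zero, density $\rho$, atomic mass $m$, interaction strength $U_0$ and healing length $\xi=\hbar/\sqrt{2mU_0\rho}$. With $q_0=\sqrt2/\xi$, its dispersion and structure factor are

$$\omega_q=\frac{\hbar q}{2m}\sqrt{q^2+q_0^2},\qquad S=\frac{q}{\sqrt{q^2+q_0^2}}.$$

Let $g_0$ be the electron-atom contact strength, $\mathcal V$ the volume and $\hat s_k$ the Fourier transform of $s_k$. In the model of Ref. [2], the Pauli operator $\sigma_k$ couples linearly to the mode $\mathbf q$ with coefficient $\kappa^{(k)}_{\mathbf q}=\frac12g_0\sqrt{\rho S/\mathcal V}\,\hat s_k(\mathbf q)$. The spectral density, correlation function and re-organisation energy are

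$$J^{(k)}=\sum_{\mathbf q}|\kappa^{(k)}_{\mathbf q}|^2\delta(\omega-\omega_q),\quad C^{(kk)}(t)=\int J^{(k)}e^{-i\omega t}d\omega,\quad \lambda^{(k)}=\int\frac{J^{(k)}}{\hbar\omega}d\omega .$$

Define $x=q\nu^2$, $\eta=q_0\nu^2$ and $\lambda_0=mg_0^2\rho/\hbar^2$. Let $\mathcal F_k(x)$ be the angular average of $|\hat s_k|^2$. Passing to the continuum gives

$$J^{(k)}(\omega_q)=\frac{\hbar\lambda_0}{4\pi^2\nu^2}\,\frac{x^3\mathcal F_k(x)}{2x^2+\eta^2},\tag{2}$$

$$C^{(kk)}(0)=\frac{g_0^2\rho}{8\pi^2\nu^6}\int_0^\infty S\,x^2\mathcal F_k\,dx,\tag{3}$$

$$\lambda^{(k)}=\frac{\lambda_0}{4\pi^2\nu^2}\int_0^\infty\frac{x^2\mathcal F_k}{x^2+\eta^2}dx=\frac{\lambda_0}{8\pi}E[s_k].\tag{4}$$

Here $E$ is the Yukawa self-energy,

$$E[f]=\iint f^*(\mathbf r)f(\mathbf r')\frac{e^{-q_0|\mathbf r-\mathbf r'|}}{|\mathbf r-\mathbf r'|}\,d^3r\,d^3r' .$$

## III. Properties of the environment

### A. Spectral densities

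Consider a qubit built from finitely many $(l,m)$, with coefficients independent of $\nu$. Replace every $R_l$ in $s_k$ by one. Let $\mu_L$ be $4\pi$ times the squared norm of the multipole-$L$ part of the resulting function on the sphere.

**Theorem 1.** *As $\nu\to\infty$, $\mathcal F_k\to\sum_L\mu_Lf_L^2$ pointwise and in $L^1(0,\infty)$, where*

$$f_L(x)=\sqrt{\frac{\pi}{2x}}\;J_{L/2}(x)\,J_{(L+1)/2}(x).\tag{5}$$

The proof is in appendix A. The angular momenta thus enter Eqs. (2) and (4) only through the weights $\mu_L$.

For the $s$–$p$ qubit of Ref. [2], with zero azimuthal quantum number, the dephasing channel $z$ has only $\mu_2=4/5$. The transition channel, called $y$ there, has only $\mu_1=4$. In terms of spherical Bessel functions $j_L$,

$$\mathcal F_z\to\tfrac45\,[j_1(x)J_1(x)]^2,\qquad \mathcal F_y\to4\,[j_0(x)J_1(x)]^2 .$$

The peaks of the spectral densities are therefore separated by Bessel zeros. For $\eta>0$ the limiting densities start as $\omega^7$ and $\omega^5$, respectively, and both have a $1/\omega$ envelope at high frequency. An exponentially damped fit to the couplings does not contain this tail.

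### B. Correlation amplitude and re-organisation energy

The tail makes Eq. (3) diverge if the limit (5) is inserted directly. Appendix B therefore derives and uses exact couplings at finite $\nu$. Define

$$\Lambda(\eta)=\int_0^\infty\frac{x^2f_2^2}{x^2+\eta^2}dx,\qquad \Gamma(\eta)=\pi\int_0^\infty\Big(1-\frac{x}{\sqrt{x^2+\eta^2}}\Big)x^2f_2^2\,dx .$$

**Theorem 2.** *For the $s$–$p$ qubit, as $\nu\to\infty$ and $\xi\to\infty$ at arbitrary relative rates,*

$$C^{(zz)}(0)=\frac{g_0^2\rho}{10\pi^3\nu^6}\Big[\ln(16\nu)+\gamma_E+\frac{17}{15}-\Gamma(\eta)+o(1)\Big],\tag{6}$$

$$\lambda^{(z)}=\frac{\lambda_0}{5\pi^2\nu^2}\,\Lambda(\eta)\,[1+o(1)],\tag{7}$$

*where $\gamma_E$ is Euler's constant. One has $\Lambda(0)=14/(45\pi)$ and $0\le\Gamma\le7\eta^2/45$. For $\eta\to\infty$, $\Lambda\sim\ln\eta/(2\pi\eta^2)$ and $\Gamma=\frac12\ln\eta+O(1)$.*

The bracket in Eq. (6) is $\frac12\ln\min(\nu^2,\xi)+O(1)$. The fitted law $\nu^{-6}$ is thus correct once the orbit exceeds the healing length, and smaller orbits follow $\nu^{-6}\ln\nu$. The strontium parameters of Ref. [2] give $\xi\approx2100$. At $\nu=40$ the bracket is then about 8, and the initial decoherence time $\hbar/\sqrt{2C^{(zz)}(0)}$ is about 7 ns.

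The re-organisation energy is not exponential:

$$\lambda^{(z)}\simeq\frac{14\,\lambda_0}{225\pi^3\nu^2}\quad(\eta\ll1),\qquad \lambda^{(z)}\simeq\frac{g_0^2\ln\eta}{40\pi^3U_0\,\nu^6}\quad(\eta\gg1).$$

Between $\nu=40$ and $120$, $\eta$ grows from 1.1 to 9.6. This range lies in the crossover, where a steepening power law can resemble an exponential.

### C. Limits of environment tuning

We now allow every qubit in the shell.

**Theorem 3.** *Let $\nu\to\infty$ with $\min(2,\ln\xi/\ln\nu)\to\beta\in(\frac43,2]$. Then*

$$\max_{\rm qubits}\lambda^{(z)}=\frac{\lambda_0}{\pi^3}\,[A(\beta)+o(1)]\,\frac{\ln^2\nu}{\nu^2},\tag{8}$$

$$A(\beta)=\begin{cases}(3\beta-4)^2/10,&\beta\le11/7,\\ 1/7-(2-\beta)^2/2,&\beta\ge11/7.\end{cases}$$

*The maximum is attained asymptotically by the orbital*

$$\psi\propto\sum_{l<N}(2l+1)\Big(1-\frac lN\Big)R_l(r)P_l(\cos\theta),\qquad N=\lfloor\nu^{2-a}\rfloor,\tag{9}$$

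*with $a=\min\{10/7,\,(2\beta+4)/5\}$, together with its orthogonalised mirror image in the plane $z=0$.*

For bounded $\eta$ one has $\beta=2$, $A=1/7$ and $N\simeq\nu^{4/7}$. The gain over the $s$–$p$ qubit then grows as $\ln^2\nu$.

The following picture explains the exponents, and appendix C gives the proof. At depth $D=2\nu^2-r$ below the turning point, a radial orbit has line density

$$\bar p(D)=\frac{\sqrt2}{\pi\nu\sqrt D}.$$

The state (9) is a beam along this orbit, with waist $\nu^a$ at the turning point. Diffraction widens it to $w_a=\max(\nu^a,\nu^{2-a}\sqrt D)$. Its self-energy is that of a thin rod, $\int2\bar p^2\ln[\min(D,\xi)/w_a]\,dD$. A tighter focus gains near the turning point and loses further in. The main work is to show that no other state, including any superposition of differently focused beams, does better.

The opposite extreme is treated in appendix D.

**Theorem 4.** *For all $\nu\ge2$ and all $\xi$,*

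$$\min_{\rm qubits}\ \sum_{k=x,y,z}\lambda^{(k)}\asymp\frac{\lambda_0}{\nu^4(1+q_0^2\nu^2)}.\tag{10}$$

No qubit therefore decouples exponentially in all channels. The pairs with opposite azimuthal quantum numbers suggested in Ref. [3] have $s_z=0$, but their transition couplings remain.

## IV. Conclusions and outlook

We have replaced the fitted scaling laws for the Rydberg-phonon bath by derived ones, and extended the spectral densities to all states of bounded angular momentum. We have also found the extreme re-organisation energies in a shell, the maximum with its sharp constant.

The results concern the model of Ref. [2]: hydrogenic orbitals, a constant scattering length and linear coupling to Bogoliubov modes. Equation (6) includes short-distance contributions, so quantum defects and momentum-dependent scattering will modify it in real atoms. Theorem 3 is an asymptotic limit in $\ln\nu$ and is not a numerical estimate at $\nu\sim100$. Optimisation at such values, and the preparation of the orbitals (9), are natural next steps.

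## Appendix A: Radial functions and proof of Theorem 1

With $e_l=\sqrt{1-l^2/\nu^2}$, the standard hydrogen ladder relations are

$$e_lu_l=(1-l^2/r+l\partial_r)u_{l-1},\qquad e_lu_{l-1}=(1-l^2/r-l\partial_r)u_l.\tag{A1}$$

They give $\int u_lu_{l-1}dr=e_l$. They also give $(2l+1)R_l'=e_{l+1}R_{l+1}-e_lR_{l-1}$, with $R_{-1}=R_0$. Multiplying by $R_l$ and summing yields the known density of the full shell [6]:

$$K(r)=\sum_{lm}|R_lY_{lm}|^2=\frac1{2\pi}\int_r^\infty R_0^2\,dr'\le\min\Big\{\frac1{\pi\nu^3},\frac1{2\pi\nu^2r},\frac1{2\pi r^2}\Big\}.\tag{A2}$$

The first bound uses $\langle r^{-2}\rangle=2/\nu^3$ for the $s$ state.

Next, apply Laguerre orthogonality to $L_n^\alpha(cy)=\sum_j\binom{n+\alpha}{n-j}c^j(1-c)^{n-j}L_j^\alpha(y)$ with $c=1/(1-t)$. For $\operatorname{Re}t<1$ this gives

$$\mathcal G_l(t)\equiv\nu^2\int_0^\infty e^{2tr/\nu}\,\frac{u_l^2}{r}\,dr=(1-t)^{-2\nu}\sum_j\binom{\nu-l-1}{j}\binom{\nu+l}{j}t^{2j}.\tag{A3}$$

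For $l=o(\nu)$, $\mathcal G_l(v/2\nu)\to e^vI_0(v)$. This is the moment generating function of the arcsine law on $[0,2]$. The distribution of $\varrho=r/\nu^2$ therefore converges weakly to

$$p(\varrho)=\frac1\pi\sqrt{\frac{\varrho}{2-\varrho}}.\tag{A4}$$

For fixed $l,l'$ we have $\|u_l-u_{l'}\|\to0$, because $e_l\to1$. Substituting $\varrho=2\cos\vartheta$,

$$\int u_lu_{l'}j_L(qr)\,dr\to\int_0^2p\,j_L(x\varrho)\,d\varrho=\sqrt{\frac2{\pi x}}\int_0^{\pi/2}J_{L+1/2}(2x\cos\vartheta)\cos\frac\vartheta2\,d\vartheta .$$

This equals $f_L$ by Neumann's formula $J_\mu(x)J_{\mu'}(x)=\frac2\pi\int_0^{\pi/2}J_{\mu+\mu'}(2x\cos\vartheta)\cos[(\mu-\mu')\vartheta]\,d\vartheta$.

The partial-wave expansion of $e^{i\mathbf q\cdot\mathbf r}$ now gives the pointwise limit. Since $|j_L(y)|\lesssim\min(1,1/y)$ and $\langle1/r\rangle=\nu^{-2}$, we have $\mathcal F_k\lesssim\min(1,x^{-2})$. Dominated convergence completes the proof. Classical limits of Rydberg form factors were studied earlier in collision theory [7].

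## Appendix B: Proof of Theorem 2

### 1. The ideal gas

For $S=1$, Eq. (3) equals $g_0^2\rho\|s_z\|^2/4$. With $M_{ll'}=\nu^6\int R_l^2R_{l'}^2r^2dr$,

$$4\pi\nu^6\|s_z\|^2=M_{00}-2M_{01}+\tfrac95M_{11}.\tag{B1}$$

Finite sums for $M_{ll}$ and its leading logarithm are known [8]. We also need the constant terms and $M_{01}$.

Put $b_j=4^{-j}\binom{2j}j$, $n=\nu-l-1$, $\alpha=2l+1$ and $\zeta=2r/\nu$. Howell's expansion of a squared Laguerre polynomial [9] reads

$$R_l^2=\frac4{\nu^4}\zeta^{2l}e^{-\zeta}\sum_{j=0}^nb_{n-j}b_j\frac{j!}{(j+\alpha)!}L_{2j}^{2\alpha}(2\zeta).\tag{B2}$$

By orthogonality, $M_{ll}=\nu\sum_jb_{n-j}^2b_jb_{j+\alpha}$. Write $\nu=(n-j+1)+(j+l)$ and use $(j+1)b_j^2=1/\pi+O(1/(j+1))$. Then

$$M_{ll}=\frac1\pi\sum_{j\le n}(b_j^2+b_jb_{j+\alpha})+O(\ln\nu/\nu).$$

The Landau constants obey $\pi\sum_{j\le n}b_j^2=\ln(16n)+\gamma_E+o(1)$ [10]. For $i\ge1$,

$$\sum_{j\ge0}b_j(b_{j+i-1}-b_{j+i})=\frac2{\pi(2i-1)},$$

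because the summand is the forward difference of $2jb_jb_{j+i-1}/(2i-1)$. Hence

$$M_{ll}=\frac2{\pi^2}\Big[\ln(16\nu)+\gamma_E-\sum_{i=1}^{2l+1}\frac1{2i-1}\Big]+o(1).\tag{B3}$$

For the mixed term, Eq. (A1) gives $R_0'=e_1R_1-R_0$ and $R_1'=(1-2/r)R_1-e_1R_0$. Integrate $(r^2R_0^4)'$ and $(r^2R_0^3R_1)'$ and eliminate $\int R_0^3R_1r^2dr$. The result is

$$M_{01}=\frac{M_{00}}3+\frac{2M_{00}-Z}{3e_1^2},\qquad Z=\nu^6\int R_0^4\,r\,dr.$$

To evaluate $Z$, insert $L_{2j}^2=\sum_{i\le2j}L_i^1$ into Eq. (B2) with $l=0$. The coefficients telescope:

$$\sum_{i=j}^n\frac{b_{n-i}b_i}{i+1}=\frac{(2n-2j+1)\,b_{n-j}b_j}{\nu}.$$

Orthogonality of the $L^1_i$ then gives

$$Z=\nu^{-2}\sum_{j=0}^n(4j+1)(2n-2j+1)^2b_j^2b_{n-j}^2\to8/\pi^2 .$$

Thus $M_{01}=M_{00}-8/(3\pi^2)+o(1)$. Equations (B1) and (B3) now give Eq. (6) at $\eta=0$.

### 2. Exact couplings

Let $F_l=\int u_l^2j_0(qr)dr$ and $\tan\phi=q\nu/2$. The imaginary part of $\mathcal G_l(i\tan\phi)$ gives

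$$F_l=\frac{\sin2\nu\phi}{x}\,\cos^{2l+2}\!\phi\;P^{(0,2l+1)}_{\nu-l-1}(\cos2\phi),\tag{B4}$$

with a Jacobi polynomial. The case $l=0$ appears in Ref. [11]. From $j_2(y)=3\int_0^1t^2j_0(ty)dt-j_0(y)$ we obtain

$$\hat s_z=F_1-F_0-2P_2(\cos\theta_{\mathbf q})H,\qquad H=\frac3{x^3}\int_0^xx'^2F_1\,dx'-F_1 .\tag{B5}$$

Hence $\mathcal F_z=(F_1-F_0)^2+\frac45H^2$. The transition coupling is also explicit: $(u_0u_1)'=e_1(u_1^2-u_0^2)$ gives $\int u_0u_1j_1(qr)dr=e_1(F_1-F_0)/q$.

### 3. Finite healing length

For fixed $\alpha$ and $\nu\sin2\phi\gtrsim1$, Theorem 8.21.13 of Ref. [12] states

$$P_n^{(0,\alpha)}(\cos2\phi)=\frac{\cos(2\nu\phi-\pi/4)+O(1/\nu\sin2\phi)}{\sqrt{\pi\nu\sin\phi}\,\cos^{\alpha+1/2}\phi}.$$

Here $1/(\nu\sin2\phi)=1/x+q/4$. Put $\varphi=4\nu\phi-\pi/4$. For $1\le x\le\nu^2$, both $F_0$ and $F_1$ equal

$$x^{-3/2}\Big[\frac1{2\sqrt\pi}+\frac{\sin\varphi}{\sqrt{2\pi}}+O(1/x+q)\Big].\tag{B6}$$

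Since $2/(x\,d\varphi/dx)=1/x+q/4$, integration by parts in Eq. (B5) gives the same expression for $H$, with the sign of $\sin\varphi$ reversed. For $x\ge\nu^2$, the bound $|P_n^{(0,\alpha)}|\lesssim\nu^\alpha$ shows that $F_l$ and $H$ remain $O(x^{-3/2})$.

On $[1,\nu^2]$, therefore, $x^3\mathcal F_z$ equals $2/(5\pi)$, plus a trigonometric polynomial in $\varphi$ of mean zero, plus $O(1/x+q)$. The Bessel asymptotics give the same form for $\frac45x^3f_2^2$, with phase $2x-\pi/4$ and error $O(1/x)$.

Let $g$ be either $1-S$ or $\eta^2/(x^2+\eta^2)$. Both are monotone and at most $\min(1,\eta^2/x^2)$. Split

$$\int_0^\infty g\,x^2\big(\mathcal F_z-\tfrac45f_2^2\big)dx$$

at $X$ and $\nu^2/X$. The first part tends to zero uniformly in $\eta$, by Theorem 1. The second is $O(1/X)$, by integration by parts. The third is $O(q_0^2X^2)$. As $X$ is arbitrary, the integral tends to zero for $\nu,\xi\to\infty$.

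This proves Eq. (6). It also proves Eq. (7) for $\eta\ge1$, where $\eta^2\Lambda\ge\Lambda(1)$. For $\eta\le1$, Eq. (7) follows from Theorem 1.

The large-$\eta$ forms follow because $x^3f_2^2$ oscillates about $1/(2\pi)$. Finally, use $\int_0^\infty j_2(x\varrho)j_2(x\varrho')dx=\pi\varrho_<^2/(10\varrho_>^3)$ and $\varrho=2\sin^2\vartheta$ to find

$$\Lambda(0)=\frac8{5\pi}\int_0^{\pi/2}\sin^6\vartheta\,\big(\cot\vartheta+\tfrac13\cot^3\vartheta\big)d\vartheta=\frac{14}{45\pi}.$$

The bound on $\Gamma$ follows from $1-S\le\eta^2/(2x^2)$.

## Appendix C: Proof of Theorem 3

We show that, over normalised shell states,

$$\max_\psi E[|\psi|^2]=\frac{4}{\pi^2}[A(\beta)+o(1)]\frac{\ln^2\nu}{\nu^2}.\tag{C1}$$

The Yukawa kernel is positive, so $E[s_z]\le E[|\psi_\uparrow|^2]+E[|\psi_\downarrow|^2]$. Equation (C1) therefore implies the upper bound in Eq. (8).

We fix a small $\epsilon>0$, let $\nu\to\infty$, and finally let $\epsilon\to0$. We write $P(\Omega)=\int_\Omega|\psi|^2$, and $B_w$ for the ball of radius $w$ about $\mathbf r$. The decomposition into layers near the turning point follows Koch and Tataru [13]. Shell states concentrated on Kepler orbits were studied in Ref. [14].

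### 1. Probability in layers and balls

**Lemma 1.** *For $\nu^{4/3}\le D\le\nu^2$ and all $l$,*

$$\int_{2\nu^2-D}^\infty u_l^2\,dr\lesssim\frac{\sqrt D}{\nu}\,e^{-l^2/4D}.$$

*Proof.* Put $t=\nu/2D$ and $v=1-l^2/2\nu^2$. Comparing factors gives $\binom{\nu-l-1}j\binom{\nu+l}j\le v^{2j}\binom\nu j^2$. The sum in Eq. (A3) is thus at most

$$\frac1{2\pi}\int_{-\pi}^\pi|1+vte^{i\vartheta}|^{2\nu}d\vartheta\lesssim\frac{(1+vt)^{2\nu}}{\sqrt{\nu t}}\le\frac{(1+t)^{2\nu}e^{-l^2/4D}}{\sqrt{\nu t}}.$$

Since $\nu t^3\le1$, we have $[(1+t)/(1-t)]^{2\nu}\lesssim e^{2\nu^2/D}$. The claim follows because $(\nu^2/r)e^{(r-2\nu^2)/D}\gtrsim1$ on the range of integration. ∎

Define the 1-Lipschitz length

$$d(r)=\min\{\max(r,1),\ \max(2\nu^2-r,\nu^{4/3})\}.$$

Lemma 1 and $\langle r^{-1/2}\rangle\le1/\nu$ give

$$P(d\le t)\lesssim\sqrt t/\nu,\qquad \langle d^{-1/2}\rangle\lesssim\ln\nu/\nu.\tag{C2}$$

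In the second estimate, each dyadic layer of depths contributes $O(1/\nu)$. So do the two regions $r\le\nu^2$ and $r\ge2\nu^2-\nu^{4/3}$.

**Lemma 2.** *For $1\le w\le d/8$, with $d=d(r)$,*

$$P(B_w)\lesssim\frac wd\,P(B_{d/2})\lesssim\frac{w}{\nu\sqrt d}.$$

*Proof.* The second inequality follows from Eq. (C2). For the first we may take $\psi$ real. For smooth compactly supported $\chi$ and $\Phi$, Eq. (1) gives

$$\int|\nabla(\chi\psi)|^2=\int(W\chi^2+|\nabla\chi|^2)\psi^2,\tag{C3}$$

$$\int\big[4\nabla\psi\cdot(\operatorname{Hess}\Phi)\nabla\psi-(\nabla^4\Phi)\psi^2+2(\nabla\Phi\cdot\nabla W)\psi^2\big]=0.\tag{C4}$$

The latter is the Morawetz identity [15].

If $r\ge2\nu^2-\nu^{4/3}$, then $W\le3/d^2$ on $B_{d/2}$. Equation (C3) and Hardy's inequality give $P(B_w)\lesssim(w/d)^2P(B_{d/2})$.

Otherwise, on $B_{d/2}$ we have $W\asymp W_0\equiv d/r^2\gtrsim d^{-2}$ and $|\nabla W|\lesssim W_0/d$. Equation (C3) bounds $\int_{B_{d/3}}|\nabla\psi|^2$ by a constant times $W_0P(B_{d/2})$.

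Take $\Phi(\mathbf r')=\sqrt{|\mathbf r'-\mathbf r|^2+w^2}$ on $B_{d/4}$, cut off smoothly within $B_{d/3}$. On $B_{d/4}$, $\operatorname{Hess}\Phi\ge w^2/\Phi^3$ and $-\nabla^4\Phi=15w^4/\Phi^7$. Hence Eq. (C4) gives

$$\frac1w\int_{B_{2w}}\big(|\nabla\psi|^2+w^{-2}\psi^2\big)\lesssim\frac{W_0}dP(B_{d/2}).$$

By Eq. (C3), the left side is $\gtrsim W_0P(B_w)/w$. ∎

### 2. Propagation between layers

Let $k_j^2=W-j^2/r^2$, let $r_j$ be its outer zero, and put

$$\Theta(j,r)=\int_r^{r_j}k_j\,dr'-\frac\pi4,\qquad k(D)=\frac{\sqrt{D/2}}{\nu^2}.$$

**Lemma 3.** *Uniformly for $\nu^{4/3+\epsilon}\lesssim D\lesssim\nu^{2-\epsilon}$ and $l^2,j^2\lesssim D/\ln\nu$, at $r=2\nu^2-D$,*

$$u_l=\sqrt{2\bar p}\,\big[\cos\Theta(l+\tfrac12,r)+o(1)\big],\qquad |u_l'|\lesssim k\sqrt{\bar p},\qquad \partial_j^2\Theta=-k\,[1+o(1)].$$

*Also $\partial_j\Theta(0,r)=0$.*

*Proof.* With $j=l+\frac12$, the radial equation in $\varrho=r/\nu^2$ is

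$$u_{\varrho\varrho}+\Big[\nu^2\Big(\frac2\varrho-1-\frac{j^2}{\nu^2\varrho^2}\Big)+\frac1{4\varrho^2}\Big]u=0.$$

On $\varrho\ge1$ it has one simple turning point, uniformly for $j\le\nu/2$. The Airy approximation with error bounds [16] gives, for the decaying solution and $\nu^2\le r\le2\nu^2-D$,

$$u_l=\text{const}\times k_j^{-1/2}\big[\cos\Theta+O(1/\nu)+O(1/\Theta)\big],$$

with a positive constant and the corresponding bound on the derivative. Here $\Theta\gtrsim D^{3/2}/\nu^2\to\infty$. Comparison with Eq. (A4) on $1\le\varrho\le3/2$ fixes the constant as $\sqrt{2/\pi\nu^3}\,[1+o(1)]$.

Finally, $-\partial_j\Theta=\int_r^{r_j}j\,dr'/(r'^2k_j)=\arcsin\big(jk_j/\sqrt{1-j^2/\nu^2}\big)$. Differentiate once more and use $j^2\ll D\ll\nu^2$. ∎

**Lemma 4.** *Suppose $\Psi'(0)=0$ and $\tau/2\le|\Psi''|\le2\tau$ on $[0,N+1]$, with $N\ge2$ and $\tau N$ sufficiently small. Then, for all $\gamma$,*

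$$\Big|\sum_{l\le N}(2l+1)e^{i\Psi(l+1/2)}P_l(\cos\gamma)\Big|\lesssim\frac{\ln N}\tau .$$

*Proof.* We use two standard bounds for $\sum e^{ig(l)}$ over an interval of length at most $M$ [17]. The sum is $O(1/\vartheta)$ if $g'$ is monotone and stays at distance at least $\vartheta$ from $2\pi\mathbb Z$. It is $O(M\sqrt\tau+1/\sqrt\tau)$ if $|g''|\asymp\tau$.

It suffices to bound each block $M\le l<2M$ by $O(1/\tau)$. On such a block $\tau M/2\le|\Psi'|\le4\tau M$.

If $\sin\gamma\ge\tau M/8$, use Stieltjes' formula

$$P_l(\cos\gamma)=\frac2\pi\operatorname{Im}\int_0^1\frac{t^le^{i(l+1)\gamma}\,dt}{\sqrt{(1-t)(1-te^{2i\gamma})}},$$

in which $|1-te^{2i\gamma}|\ge\sin\gamma$. The second bound and summation by parts give $O(\sqrt{M/(\tau\sin\gamma)})=O(1/\tau)$.

Otherwise $\gamma'=\min(\gamma,\pi-\gamma)\le\tau M/4$. The Dirichlet–Mehler formula writes $P_l(\cos\gamma')$ as an integral of $e^{i(l+1/2)\phi}$ over $|\phi|\le\gamma'$, against a bounded positive measure independent of $l$. The first bound applies, with or without a factor $(-1)^l$. Summation by parts gives $O(M/(\tau M))=O(1/\tau)$. ∎

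### 3. Reduction to an area

Use $e^{-q_0R}/R=\int_R^\infty(1+q_0w)e^{-q_0w}w^{-2}dw$ to write

$$E[|\psi|^2]\le\int d^3r\,|\psi|^2\int_0^{\nu^{\beta+\epsilon}}\frac{P(B_w)}{w^2}\,dw+O(\nu^{-2}).$$

Radii $w\le1$ contribute $O(\nu^{-3})$ by Eq. (A2). For $w\ge d/8$, the ball lies in the set $\{d\le9w\}$, so these radii contribute $O(\nu^{-2}\ln\nu)$ by Eq. (C2). By Lemma 2, each remaining pair of a dyadic layer and a dyadic range of $w$ contributes $O(\nu^{-2})$.

Put $D=\nu^\delta$ and $w=\nu^y$. At a cost $O(\epsilon\,\nu^{-2}\ln^2\nu)$ we may thus restrict to

$$\tfrac43+\epsilon\le\delta\le2-\epsilon,\qquad0\le y\le\min(\delta,\beta)-\epsilon.\tag{C5}$$

Write $\psi=\sum_lR_l\mathcal Y_l$, where $\mathcal Y=\sum_l\mathcal Y_l$ is a unit vector in $L^2(S^2)$. For the layer of depths $[D,2D]$, let $\Pi_\delta$ project on $l^2\le D/\ln\nu$.

By Lemma 1, the part $(1-\Pi_\delta)\psi$ has probability $\lesssim h\sqrt D/\nu$ at depths up to $3D$, where

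$$h(\delta)=\sum_{l^2>D/\ln\nu}\|\mathcal Y_l\|^2e^{-l^2/12D},\qquad\int h\,d\delta\lesssim\frac{\ln\ln\nu}{\ln\nu}.$$

That part also solves Eq. (1), so the first inequality of Lemma 2 applies to it. By Cauchy–Schwarz, dropping it changes each dyadic contribution by $O(\sqrt h\,\nu^{-2})$. The total change is $o(\nu^{-2}\ln^2\nu)$.

Now define

$$c(\delta,y)=\sup\frac1{2w\,\bar p(D')}\int_{B_w}|\Pi_\delta\psi|^2,$$

where the supremum runs over centres at depths $D'\in[D,2D]$. By Lemma 3, the integral of $2\bar p\,|\Pi_\delta\psi|^2$ over the layer is at most $[4\ln2+o(1)]/(\pi^2\nu^2)$. Integrating over layers with measure $d\ln D/\ln2$ gives

$$E[|\psi|^2]\le\frac{4\ln^2\nu}{\pi^2\nu^2}\Big[\iint_{\rm(C5)}c\,d\delta\,dy+O(\epsilon)+o(1)\Big].\tag{C6}$$

### 4. Incompatible foci

**Lemma 5.** *Consider points of the region (C5) such that, for all $i<j$,*

$$\delta_j-\delta_i\ge\epsilon,\qquad y_i+y_j\le2+\delta_j/2-\epsilon .$$

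*Then $\sum_ic(\delta_i,y_i)\le2+o(1)$, uniformly. If also $y_i\ge1+\delta_i/4$ for every $i$, the bound is $1+o(1)$.*

*Proof.* Choose any admissible ball for each point. It lies in the product of a radial interval of length $2w_i$ and a spherical cap of angular radius $O(w_i/\nu^2)$. Let $\chi_i$ be the indicator of the cap, and let $\hat l$ multiply harmonics of degree $l$ by $l$. Define

$$(T_i\mathcal Y)(r)=\sqrt2\,\chi_i\cos\Theta(\hat l+\tfrac12,r)\,\Pi_{\delta_i}\mathcal Y,$$

with the measure $dr/2w_i$ on the radial interval. By Lemma 3, the ratio in the definition of $c$ is at most $\|T_i\mathcal Y\|^2+o(1)$.

Always $\|T_i\|^2\le2$. If $y_i\ge1+\delta_i/4$, then $kw_i\to\infty$. The factor $2\cos^2\Theta$ then averages to one, so $\|T_i\|^2\le1+o(1)$.

For $i<j$, expand both cosines in $T_iT_j^\dagger$ into exponentials. The four phases satisfy Lemma 4 with $\tau\asymp k(D_j)$, because $k(D_i)\ll k(D_j)$. Taking the Hilbert–Schmidt norm between the two caps gives

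$$\|T_iT_j^\dagger\|\lesssim\frac{w_iw_j\ln\nu}{\nu^2\sqrt{D_j}}\le\nu^{-\epsilon}\ln\nu .$$

There are at most $1/\epsilon$ points. The norm of $\sum_iT_i^\dagger T_i$ equals that of the block matrix $(T_iT_j^\dagger)$, which is $\max_i\|T_i\|^2+o(1)$. ∎

First consider $y\le1+\delta/4-\epsilon$. At fixed $y$, apply Lemma 5 to grids in $\delta$ of spacing $\epsilon$, and integrate over the offset of the grid. This part contributes $O(\epsilon)$ to $\iint c$. So does the adjacent strip of width $\epsilon$.

To each remaining point, which has $y\ge1+\delta/4$, assign the interval

$$I=(2+\delta/2-y-\epsilon,\ y].$$

Up to $\epsilon$, it consists of the waist exponents $a$ for which $w_a\le w$.

If $I_i$ lies to the left of $I_j$, then

$$1+\delta_i/4\le y_i\le2+\delta_j/2-y_j-\epsilon\le1+\delta_j/4-\epsilon .$$

Every family of disjoint intervals therefore satisfies Lemma 5, and has $\sum c\le1+o(1)$.

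Let $G(a)$ be the supremum of $\sum c$ over disjoint families contained in $(-\infty,a]$. This function is non-decreasing, with values in $[0,1+o(1)]$. Appending one interval to a family shows that

$$c(\delta,y)\le G(y)-G(2+\delta/2-y-\epsilon)\le\int_{\bar I}dG .$$

Fubini's theorem now gives

$$\iint c\,d\delta\,dy\le\max_a\mathcal A(a)+O(\epsilon)+o(1).\tag{C7}$$

Here $\mathcal A(a)$ is the area of the set

$$\delta\le2,\qquad\max(a,\,2+\delta/2-a)\le y\le\min(\delta,\beta),$$

that is,

$$\mathcal A(a)=\int_{a\le y\le\beta}\big[\min(2,\,2y+2a-4)-y\big]_+dy .$$

These sets are sections of a convex set in $(a,\delta,y)$. By Brunn's theorem, $\sqrt{\mathcal A}$ is concave on its support, so an interior stationary point is a global maximum. For $4/3\le a\le\min(\beta,3/2)$,

$$\mathcal A'(a)=2\min(\beta,3-a)-5a+4 .$$

This vanishes at $a=\min\{10/7,(2\beta+4)/5\}$, where $\mathcal A=A(\beta)$. Equations (C6) and (C7) prove the upper bound in Eq. (C1).

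### 5. The optimal orbital

Write the normalised state (9) as $r^{-1}\sum_l(2l+1)g_lP_l$, where $g_l=\mathcal N(1-l/N)u_l$ and $\mathcal N\asymp1/N$. Since $a>4/3$, Lemma 3 applies to all its components at the depths in (C5). The Legendre recurrence gives

$$r^2\int(1-\cos\theta)|\psi|^2d\Omega=4\pi\sum_l(l+1)(g_{l+1}-g_l)^2 .$$

Equation (A1) and Lemma 3 give $|u_{l+1}-u_l|\lesssim Nk\sqrt{\bar p}$. Therefore

$$r^2\int|\mathbf r-r\hat{\mathbf z}|^2|\psi|^2d\Omega\lesssim\nu^4\bar p\,(N^{-1}+Nk)^2\asymp\bar p\,w_a^2.\tag{C8}$$

Cut the radial range into slices of thickness $\Delta\asymp\nu^{-\epsilon}\min(D,\nu^\beta)$, and keep those with $\Delta\ge\nu^{2\epsilon}w_a$. These have $k\Delta\to\infty$, so each carries probability $\bar p\Delta[1+o(1)]$. By Eq. (C8) and Chebyshev's inequality, all but a fraction $o(1)$ of it lies within $\nu^\epsilon w_a$ of an axial segment of length $\Delta$.

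That neighbourhood fits in a prolate spheroid with semi-axes $\Delta[1+o(1)]/2$ and $\nu^\epsilon w_a\ln\nu$. The capacity of the spheroid is $[1+o(1)]\,\Delta/[2\ln(\Delta/\nu^\epsilon w_a)]$. The Coulomb integral of a charge inside it is at least the squared charge divided by this capacity.

Screening within the spheroid is negligible, since $q_0\Delta\to0$. Dropping the positive terms between slices gives

$$E[|\psi|^2]\ge[1-o(1)]\int2\bar p^2\ln\frac{\Delta}{\nu^\epsilon w_a}\,dD=\frac{4\ln^2\nu}{\pi^2\nu^2}\big[\mathcal A(a)-O(\epsilon)-o(1)\big].$$

This completes the proof of Eq. (C1).

It remains to form a qubit. By Eq. (C8), only a fraction $o(1)$ of the probability in each layer has $\theta\ge\pi/4$. Apply the dyadic estimates of subsection 3 to the mutual energy of the state and its mirror image. By the first inequality of Lemma 2, each contribution from the region (C5) is now $o(\nu^{-2})$. The mutual energy is therefore $o(\nu^{-2}\ln^2\nu)$.

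The overlap of the two states is $4\pi\mathcal N^2\sum_l(-1)^l(2l+1)(1-l/N)^2=O(1/N)$. Orthogonalisation thus adds a shell function of norm $O(1/N)$. By Eq. (C1), this changes $\sqrt{E[s_z]}$ by $O(\ln\nu/N\nu)$. Hence $E[s_z]$ is asymptotically twice the value (C1), which proves Eq. (8).

## Appendix D: Proof of Theorem 4

By Eq. (4), $\sum_k\lambda^{(k)}=\lambda_0Q/2$, where

$$Q=\int\frac{d^3q}{(2\pi)^3}\frac{|\hat{\mathbf s}|^2}{q^2+q_0^2}.$$

*Lower bound.* Let $B$ be the ball $r\le3\nu^2$, of volume $36\pi\nu^6$. Markov's inequality gives $\int_B|\mathbf s|\ge1$. Cauchy–Schwarz gives $\int|\partial_e\mathbf s|\le4/\nu$ for every direction $e$.

Convolve $\mathbf s$ with the probability density $e^{-r/\ell}/(4\pi\ell^2r)$, which has mean radius $2\ell$, and take $\ell=\nu/16$. The result $\tilde{\mathbf s}$ obeys $\int|\mathbf s-\tilde{\mathbf s}|\le1/2$. Hence $\int_B|\tilde{\mathbf s}|\ge1/2$ and $\|\tilde{\mathbf s}\|^2\ge1/(144\pi\nu^6)$.

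The Fourier multiplier of the convolution satisfies $(1+\ell^2q^2)^{-2}\le(\ell^{-2}+q_0^2)/(q^2+q_0^2)$. Therefore

$$Q\ge\frac1{144\pi\nu^4(256+q_0^2\nu^2)}.$$

*Upper bound.* Let $\psi$ be the equal-weight superposition of all $R_lY_{lm}$ with azimuthal number at least $\nu/2$, with independent uniform random phases. There are $\asymp\nu^2$ such states. The pair $\psi,\psi^*$ is orthonormal, with $s_z=0$ and $s_x+is_y=2\psi^2$.

The function $\psi^2$ contains only azimuthal numbers at least $\nu$. On that subspace $-\nabla^2\ge\nu^2/r^2$, so

$$Q\le4\min\Big\{\nu^{-2}\int r^2|\psi|^4,\ \ q_0^{-2}\int|\psi|^4\Big\}.$$

The phase average of $|\psi|^4$ is $\lesssim K^2/\nu^4$. Equation (A2), with $\int K=\nu^2$ and $\int K/r=1$, gives $\int r^2K^2\lesssim\nu^2$ and $\int K^2\lesssim\nu^{-2}$. Some choice of phases therefore has $Q\lesssim\min(\nu^{-4},q_0^{-2}\nu^{-6})$, which proves Eq. (10).
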